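\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\def\GL{\operatorname{GL}}
\def\SO{\operatorname{SO}}
\def\U{\operatorname{U}}
\def\Ad{\operatorname{Ad}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\tr{\operatorname{tr}}
\def\ch{\operatorname{ch}}
\def\der{\operatorname{der}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A uniform density theorem for dimension data}
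\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_1,H_2$ be closed subgroups of a compact Lie group $G$ with different dimension data. When $G$ is connected,
we show that the two data differ at a positive proportion of the irreducible representations in which $H_1$ or $H_2$
has a non-zero invariant vector. This proportion is bounded below in terms of $G$ and the identity components
$H_1^0,H_2^0$ alone, so that one bound serves for all finite subgroups. An example shows that neither identity
component can be left out. When $G$ is non-connected, we determine all pairs whose data differ at only finitely many
representations, which answers a question of J.~Yu.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G$ be a compact Lie group with unitary dual $\hat G$. The {\it dimension datum} of a closed subgroup $H$ is the
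function $\D_H(\rho)=\dim\rho^H$ on $\hat G$. It records the decomposition of $L^2(G/H)$, and its study goes back to
Larsen and Pink \cite{LP}. Connected subgroups with equal dimension data are constructed in \cite{AYY} and classified
in \cite{Yu-dimension}.

Two dimension data are {\it almost equal} if they agree outside a finite subset of $\hat G$. Yu \cite{Yu} proved a
strong multiplicity one theorem: for connected $G$, almost equal dimension data are equal. For cuspidal
representations of $\GL(2)$, Ramakrishnan \cite{Ramakrishnan} showed that one may allow any set of exceptional places
of density less than $1/8$, a threshold which does not depend on the representations. We prove a refinement of this
kind for dimension data.

Let $G$ be connected, and identify $\hat G$ with the set of dominant weights. For a set $E$ of weights, let $|E|_r$
be the number of its elements of norm at most $r$. Write $\Sigma_H$ for the support of $\D_H$, and put
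\[X=\{\lambda:\D_{H_1}(\lambda)\neq\D_{H_2}(\lambda)\},\qquad
\delta(H_1,H_2)=\liminf_{r\to\infty}\frac{|X|_r}{|\Sigma_{H_1}\cup\Sigma_{H_2}|_r}.\]
We measure $X$ against the supports because these may have density zero in $\hat G$.

\begin{theorem}\label{T1}
Assume that $G$ is connected, and let $K_1,K_2$ be connected closed subgroups. There is a constant
$\delta_0=\delta_0(G,K_1,K_2)>0$ with the following property. If $H_1,H_2$ are closed subgroups with identity
components $K_1,K_2$ and $\delta(H_1,H_2)<\delta_0$, then $\D_{H_1}=\D_{H_2}$.
\end{theorem}

\begin{theorem}\label{T2}
Assume that $G$ is connected.
\begin{enumerate}
\item[(i)] For arbitrary closed subgroups, $\delta(H_1,H_2)=0$ implies $\D_{H_1}=\D_{H_2}$. In particular
$|X|_r=o(r)$ implies $X=\emptyset$.
\item[(ii)] There is $\delta_0(G)>0$ such that $\delta(H_1,H_2)<\delta_0(G)$ implies $\D_{H_1}=\D_{H_2}$ whenever
$H_1^0$ and $H_2^0$ are semisimple or trivial. This includes all finite subgroups.
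\end{enumerate}
\end{theorem}

One would like a threshold depending only on $G$ and valid for all closed subgroups. There is none in general, even
when one of the two identity components is fixed (Example \ref{E:sharp}). So the value $0$ in (i) cannot be raised.
The bound $o(r)$ is also optimal (Example \ref{E:sphere}). Our proof does not give an explicit value of $\delta_0$.

For non-connected $G$, almost equal data need not be equal, and \cite[Question 1]{Yu} asks for a group-theoretical
description of the exceptions. Let $H\supset(G^0)_{\der}$. We call a connected component $Y$ of $H$ {\it elliptic}
if one (equivalently, every) element of $Y$ has no non-zero fixed vector in $\mathfrak g/\mathfrak h$. Write $Y^G$
for the union of the $G$-conjugates of $Y$.

\begin{theorem}\label{T3}
Let $G$ be any compact Lie group. Then $\D_{H_1}$ and $\D_{H_2}$ are almost equal but not equal if and only if the
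following conditions hold.
\begin{enumerate}
\item[(i)] $(G^0)_{\der}\subset H_1\cap H_2$.
\item[(ii)] Either $G^0\subset H_1\cap H_2$, or $H_1$ and $H_2$ have the same number of components and there is a
bijection $Y_1\mapsto Y_2$ between their non-elliptic components with $Y_1^G=Y_2^G$.
\item[(iii)] The images of $H_1$ and $H_2$ in $G/G^0$ meet some conjugacy class in different numbers of elements.
\end{enumerate}
\end{theorem}

Apart from \cite{Yu}, the closest earlier result is due to Lauret and Miatello \cite[\S3]{LM}. For finite subgroups
of a connected semisimple group, they show that agreement along a string $\lambda+k\mu$ ($k\geq0$), outside a set of
density less than $1/\operatorname{lcm}(|H_1|,|H_2|)$, forces agreement along the whole string. Our density is taken
over all weights rather than one string, and the threshold does not depend on the orders. For lattices in
non-compact groups see \cite{BR} and \cite{Kelmer}, and for $\ell$-adic representations see \cite{Rajan}.

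For a fixed pair of subgroups, the positivity of $\delta$ follows quickly from a theorem of Meinrenken and Sjamaar
\cite{MS}, recalled in Section \ref{S:cones}. The difficulty in Theorem \ref{T1} is that the periods of the
quasi-polynomials involved are unbounded. In Section \ref{S:traces} we show that their Fourier coefficients are
values of finitely many rational functions which decay at infinity. This is a vertex expansion in the spirit of
Brion \cite{Brion}. In Section \ref{S:periodic} we show that a periodic function with such coefficients cannot have
sparse support, using iterated residues (compare \cite{SV}) and the geometry of numbers. The theorems are proved in
Section \ref{S:proofs}.

\smallskip

\noindent{\it Notation and conventions.} For connected $G$, let $\Lambda$ be the weight lattice, $V_\lambda$ the
irreducible representation of highest weight $\lambda$, and $V_{\lambda^*}$ its dual.

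A {\it torsion coset} $Z$ in a compact abelian Lie group is a translate of a subtorus $Z^0$ by an element of finite
order. We identify $Z$ with $Z^0$ by means of such an element. We write $[\beta]$ or $t\mapsto t^\beta$ for the
function attached to a character $\beta$. A statement holds {\it generically} on $Z$ if it holds outside finitely
many smaller torsion cosets. A {\it toric function} is a Laurent polynomial divided by a product of factors
$1-\zeta[\beta]$, with $\beta\neq0$ and $\zeta$ a root of unity.

In Proposition \ref{P:dense} and in the proof of Theorem \ref{T1}, objects depend on an index $n\in\mathbb N$, which
we suppress. Limits are taken along a fixed non-principal ultrafilter, and assertions are meant for almost all $n$.
{\it Fixed} means independent of $n$; a sequence with finitely many values may be treated as fixed. We write
$a\lesssim b$ if $a/b$ is bounded, $a\ll b$ if $a/b\to0$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

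\section{Quasi-polynomiality on closed cones}\label{S:cones}

Until the proof of Theorem \ref{T3}, $G$ is connected. We use the following case of \cite[Corollary 2.12]{MS}.

\begin{proposition}[\cite{MS}]\label{P:MS}
Let $M$ be a connected smooth projective $G_\C$-variety, and $\mathcal L$ an ample linearized line bundle with
$H^i(M,\mathcal L^m)=0$ for $i,m>0$. Let $N(m,\lambda)$ be the multiplicity of $V_\lambda$ in $H^0(M,\mathcal L^m)$,
and let $\Delta$ be the closure of $\{\lambda/m:N(m,\lambda)\neq0\}$. Then $\Delta$ is a convex polytope. It is a
finite union of rational polytopes $\Delta_i$ of dimension $\dim\Delta$ such that $N$ is a quasi-polynomial on the
closed cone over each $\{1\}\times\Delta_i$.
\end{proposition}

For a closed subgroup $H$, let $\bX=G_\C/H_\C$, and let $R(H)\subset\C[\bX]$ be the algebra of invariants of a
maximal unipotent subgroup of $G_\C$. It is a finitely generated $\Lambda$-graded domain, and
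$R(H)_\lambda\cong(V_\lambda^*)^H$ has dimension $\D_H(\lambda)$. Thus $\Sigma_H$ is a finitely generated monoid,
stable under $\lambda\mapsto\lambda^*$. Let $C_H$ be the convex cone it generates. Multiplying together the
$H/H^0$-translates of an element of $R(H^0)_\lambda$ shows that $C_H=C_{H^0}$.

For connected $H$, a statement like the next one appears in \cite[Theorem 63]{BV}.

\begin{lemma}\label{L:cones}
The cone $C_H$ is a finite union of closed rational polyhedral cones of dimension $\dim C_H$, on each of which
$\D_H$ is a quasi-polynomial.
\end{lemma}

\begin{proof}
Embed the smooth affine variety $\bX$ equivariantly in a vector space, and let $M$ be an equivariant resolution of
its projective closure. Then $M\setminus\bX$ is the support of an invariant effective ample divisor. A large multiple
of this divisor gives a line bundle as in Proposition \ref{P:MS}, with $\C[\bX]=\bigcup_mH^0(M,\mathcal L^m)$.
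So $N(m,\lambda)=\D_H(\lambda)$ for $m$ large in terms of $\lambda$. Hence $C_H$ is the union of the tangent cones at
$0$ of those $\Delta_i$ which contain $0$. On such a cone $\D_H(\lambda)=q_i(m,\lambda)$ for all large $m$, where
$q_i$ is a quasi-polynomial. It follows that $\D_H(\lambda)=q_i(0,\lambda)$.
\end{proof}

Now let $K$ be a connected closed subgroup, and put $R=R(K)$ and $N=N_G(K)/K$. The group $N$ acts freely on
$\bX=G_\C/K_\C$ and commutes with $G_\C$. So it acts faithfully on $R$, and $R_{\lambda^*}$ is dual to $R_\lambda$
as an $N$-module. For a homomorphism $\eta:\U(1)\to N$, let $R_{\lambda,k}\subset R_\lambda$ be the space of
weight $k$. Let $C_\eta$ be the convex cone generated by the $(\lambda,k)$ with $R_{\lambda,k}\neq0$.

\begin{lemma}\label{L:trace}
Let $x\in N$ have finite order and commute with $\eta$. Then $C_\eta$ is a finite union of closed rational polyhedral
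cones of dimension $\dim C_\eta$, on each of which $\tr(x|R_{\lambda,k})$ is a quasi-polynomial in $(\lambda,k)$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a root of unity of the same order as $x$. Consider the subgroup
\[\{(g,z,\zeta^j):g\in N_G(K),\ gK=\eta(z)x^j\}\subset G\times\U(1)\times\U(1).\]
Its dimension datum at $(\lambda,k,l)$ is the dimension of the $\zeta^l$-eigenspace of $x$ in $R_{\lambda,k}$. This
is periodic in $l$, and the associated cone is $C_\eta\times\R$. Among the cones given by Lemma \ref{L:cones}, take
those containing $(0,0,1)$. Their projections cover $C_\eta$. Letting $l\to+\infty$ in a residue class, as in the
previous proof, we see that each eigenspace dimension is a quasi-polynomial on each projection.
\end{proof}

\section{Traces on spaces of invariant vectors}\label{S:traces}

Keep $K$, $R$, $N$ as above, with $K\neq G$. Let $\fa$ be the span of $C_K$, and put $\Lambda_\fa=\Lambda\cap\fa$ and
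$\T=\Hom(\Lambda_\fa,\U(1))$. Choose $\lambda_0=\lambda_0^*$ in the relative interior of $C_K$.

Let $Z_K$ be the set of $t\in\T$ for which some element $\omega(t)\in N$ acts on every $R_\lambda$ as the scalar
$t^\lambda$. It is a closed subgroup of $\T$. The element $\omega(t)$ is unique and is central in $N$.

Let $S$ be a closed abelian subgroup of $N$ containing $\omega(Z_K)$. Then $R$ is graded by
$\Lambda_\fa\times X^*(S)$, and we choose finitely many homogeneous generators. Cut $C_K$ by a finite set of
hyperplanes of $\fa$ which includes all those spanned by weights of generators, and let $\fc$ be one of the resulting
open chambers. We say {\it far in $\fc$} for ``in some translate of $\fc$''.

By a Stanley decomposition, the $\Lambda_\fa$-graded Hilbert function of a graded quotient of $R$ is a finite sum of
shifted vector partition functions of subsets of these weights. By \cite{Sturmfels}, far in $\fc$ it therefore has
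the form
\begin{equation}\label{Eq:Hilbert}\sum_{\tau\in\Theta}q_\tau(\lambda)\tau^\lambda.\end{equation}
Here $\Theta\subset\T$ is a finite group which does not depend on the quotient, and the $q_\tau$ are polynomials of
bounded degree.

A {\it graded prime} is a proper graded ideal $\fp$ such that the homogeneous elements outside $\fp$ are closed under
multiplication. The degrees of these elements generate a group $M_\fp\subset\Lambda_\fa\times X^*(S)$. It is
generated by degrees of generators of $R$, so only finitely many such groups occur. Call $\fp$ {\it large} if the
projection of $M_\fp$ spans $\fa$, and put
\[S_\fp=\{(x,t)\in S\times\T:x^\mu=t^\lambda\text{ for all }(\lambda,\mu)\in M_\fp\}.\]

\begin{lemma}\label{L:graph}
If $\fp$ is large, then $S_\fp=\{(\varphi_\fp(t),t):t\in\T_\fp\}$ for a closed subgroup $\T_\fp\supset Z_K$ and a
homomorphism $\varphi_\fp:\T_\fp\to S$ which has finite kernel and extends $\omega$.
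\end{lemma}

\begin{proof}
Everything is clear except that $(x,1)\in S_\fp$ implies $x=1$. Let $f$ be the product of the generators outside
$\fp$, and let $P=P_uL$ be the parabolic subgroup stabilizing $\C f$. The weights of these generators are dominant
and span $\fa$, so the roots of $L$ are orthogonal to $\fa$.

By the local structure theorem (\cite{BLV}, \cite[Theorem 2.3]{Knop}), $\bX_f\cong P_u\times\bX_0$ for a closed
$L$-stable subvariety $\bX_0\subset\bX_f$. The highest weight vectors of $L$ in $\C[\bX_0]=\C[\bX_f]^{P_u}$ lie in
$R_f$, so their weights lie in $\fa$. Hence $[L,L]$ acts trivially on $\bX_0$ and $\C[\bX_0]=R_f$. Thus the fibres of
$\bX_f\to\Spec R_f$ are free $P_u$-orbits.

If $(x,1)\in S_\fp$, then $x$ fixes $f$ and acts trivially on $R/\fp$. As $f$ is not nilpotent modulo $\fp$, $x$
fixes a point of $\Spec R_f$. The compact group generated by $x$ acts on the fibre over this point and commutes with
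$P_u$. So it acts through a homomorphism to $P_u$, which must be trivial. Since $N$ acts freely on $\bX$, we get $x=1$.
\end{proof}

\begin{lemma}\label{L:toric}
For each $x\in S$, far in $\fc$ we have $\tr(x|R_\lambda)=\sum_{t\in\T}a(x,t;\lambda)t^\lambda$, a finite sum whose
coefficients are polynomials in $\lambda$ of bounded degree. Let $a(x,t)$ be the coefficient of a given monomial in
$a(x,t;\lambda)$.
\begin{enumerate}
\item[(i)] The function $a$ vanishes outside the cosets $(1,\tau)S_\fp$ with $\tau\in\Theta$ and $\fp$ large.
\item[(ii)] On each torsion coset in $S\times\T$, it generically equals a toric function.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subset S$ be a point or a torsion coset. For a graded module $M$ write $\ch M(\lambda)=\tr(x|M_\lambda)$,
regarded as a function of $x\in Y$. Call $\fp$ {\it scalar} if $x^\beta=1$ on $Y$ whenever $(0,\beta)\in M_\fp$.
If $\fp$ is not scalar, there are homogeneous $f,g\notin\fp$ of degrees $(\nu,\mu)$ and $(\nu,\mu')$ such that
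$x^\mu-x^{\mu'}$ is not identically zero on $Y$. Then
\[(x^{\mu'}-x^\mu)\ch(R/\fp)(\lambda-\nu)=\ch(R/(\fp,f))(\lambda)-\ch(R/(\fp,g))(\lambda).\]
Every finitely generated graded module has a finite filtration by shifts of quotients by graded primes. So Noetherian
induction gives
\begin{equation}\label{Eq:local}\ch R(\lambda)=\sum_ir_i(x)\ch(R/\fp_i)(\lambda-\nu_i)\end{equation}
generically on $Y$, with scalar $\fp_i$ and toric functions $r_i$.

A term for which $\fp_i$ is not large vanishes far in $\fc$. If $\fp$ is large and scalar, then for each $x\in Y$
there is $t_x$ with $(x,t_x)\in S_\fp$, and $\ch(R/\fp)(\lambda)=t_x^\lambda\dim(R/\fp)_\lambda$. Expand the
dimension as in \eqref{Eq:Hilbert}. The point $t_x$ is unique up to the annihilator of the projection of $M_\fp$, and
$q_\tau$ depends only on the class of $\tau$ modulo this annihilator. So the coefficient of $t^\lambda$ is
$q_\tau(\lambda)$ if $(x,t)\in(1,\tau)S_\fp$, and is zero if there is no such $\tau\in\Theta$.

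Taking $Y=\{x\}$ gives the expansion and (i). For (ii), take $Y$ to be the projection of the given torsion coset. On
that coset, each condition $(x,t)\in(1,\tau)S_\fp$ either holds identically or fails generically. So
\eqref{Eq:local} gives a toric function.
\end{proof}

\begin{lemma}\label{L:decay}
Let $\fp$ be large, $\tau\in\Theta$, and $Z\subset\tau\T_\fp$ a torsion coset. Let $b$ be the toric function on $Z$
which generically equals $a(\varphi_\fp(\tau^{-1}t),t)$.
\begin{enumerate}
\item[(i)] The function $b$ is invariant under $(Z^0\cap Z_K)^0$.
\item[(ii)] Let $\xi$ be a cocharacter of $Z^0$ whose image is not in $Z_K$, and let $t\in Z$ be a generic point of
finite order. Then $z\mapsto b(t\xi(z))$ is regular at $0$ and at $\infty$. It vanishes at $0$ if
$\langle\xi,\lambda_0\rangle\geq0$, and at $\infty$ if $\langle\xi,\lambda_0\rangle\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
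(i) This follows from $a(x\omega(t'),tt')=a(x,t)$ for $t'\in Z_K$.

(ii) Put $\eta=\varphi_\fp\circ\xi$ and $x=\varphi_\fp(\tau^{-1}t)$. If $\eta$ acted by scalars on every $R_\lambda$,
a multiple of $\eta$ would come from a cocharacter of $Z_K$. Since $\varphi_\fp$ has finite kernel, $\xi$ would then
have image in $Z_K$. Hence $C_\eta$ has non-empty interior in $\fa\times\R$. It projects onto $C_K$ and is stable
under $(\lambda,k)\mapsto(\lambda^*,-k)$. So $(\lambda_0,0)$ is an interior point of $C_\eta$.

By Lemma \ref{L:trace}, there are an open cone $\fc'\subset\fc$ and rational linear forms $\psi_0<\dots<\psi_l$ on
$\fc'$ with the following properties. The fibre of $C_\eta$ over $\lambda\in\fc'$ is
$[\psi_0(\lambda),\psi_l(\lambda)]$, and $\tr(x|R_{\lambda,k})$ is a quasi-polynomial $q_i$ on the closed region
$\psi_{i-1}(\lambda)\leq k\leq\psi_i(\lambda)$. The graphs of $\psi_0$ and $\psi_l$ support $C_\eta$, so
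\begin{equation}\label{Eq:signs}\psi_0(\lambda_0)<0<\psi_l(\lambda_0).\end{equation}
Put $q_{l+1}=0$. Then $\tr(x\eta(z)|R_\lambda)=\sum_{i=0}^lz^{\psi_i(\lambda)}g_i(\lambda,z)$, where
\[g_0=\sum_{k\geq\psi_0(\lambda)}q_1z^{k-\psi_0(\lambda)},\qquad
g_i=\sum_{k>\psi_i(\lambda)}(q_{i+1}-q_i)z^{k-\psi_i(\lambda)}\quad(i\geq1).\]
Each $g_i$ is a quasi-polynomial in $\lambda$ whose coefficients are rational functions of a root of $z$. It is
regular at $z=0$, and it vanishes there if $i\neq0$. Its expansion at $\infty$ is minus the sum over the
complementary range of $k$. For $0<i<l$ the term $k=\psi_i(\lambda)$ of that sum is zero, because $q_i=q_{i+1}$ on
the common wall. So $g_i$ is regular at $\infty$, and it vanishes there if $i\neq l$. The coefficients of $g_i$
inherit these properties.

Now compare coefficients of $(t\xi(z))^\lambda$ for generic $z$. We find that $b(t\xi(z))$ is zero unless
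$\xi=\psi_i$ for some $i$, in which case it is a coefficient of $g_i$. The assertion follows from \eqref{Eq:signs}.
\end{proof}

The last lemma of this section is a form of Artin induction with a bounded number of terms.

\begin{lemma}\label{L:Artin}
There are an integer $J$ and a finite list of closed abelian subgroups $S\supset\omega(Z_K)$ of $N$ with the
following property. For every finite subgroup $\Gamma\subset N$ there are rational numbers $r_j$ and subgroups $B_j$
$(1\leq j\leq J)$ such that
\[\frac1{|\Gamma|}\sum_{x\in\Gamma}\chi(x)=\sum_jr_j\sum_{x\in B_j}\chi(x)\]
for all class functions $\chi$ on $N$. Each $B_j$ lies in a group of the list and is conjugate to a subgroup of
$\Gamma$.
\end{lemma}

\begin{proof}
By Jordan's theorem, $\Gamma$ has an abelian normal subgroup $\Gamma_0$ of bounded index. It has boundedly many
generators, since it is diagonalizable in a faithful representation of $N$. Consider the abelian subgroups
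$B\subset\Gamma$ for which $B\cap\Gamma_0$ is the group of fixed points in $\Gamma_0$ of a subset of
$\Gamma/\Gamma_0$. This family is closed under intersection and conjugation. It covers $\Gamma$, because it contains
$\langle x,Z_{\Gamma_0}(x)\rangle$ for each $x$. By inclusion and exclusion, the constant function $1$ on $\Gamma$ is
an integral combination of the characteristic functions of these subgroups.

There are boundedly many choices for $\Gamma_1=B\cap\Gamma_0$ and for the image $\Phi$ of $B$ in $\Gamma/\Gamma_0$.
Given both, $B/\Gamma_1$ is a complement to $\Gamma_0/\Gamma_1$ in an extension of $\Phi$. Up to conjugacy, such
complements are counted by $H^1(\Phi,\Gamma_0/\Gamma_1)$. This group is killed by $|\Phi|$ and has boundedly many
generators. So the family has boundedly many conjugacy classes.

Finally, the closed abelian subgroups of $N$ form a compact space in the Hausdorff metric, and any subgroup close
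enough to a given one is conjugate into it \cite{MZ}. This gives the finite list. We multiply its members by the
central group $\omega(Z_K)$.
\end{proof}

\section{Periodic functions with toric Fourier coefficients}\label{S:periodic}

All lattices in this section carry a fixed Euclidean norm $|\cdot|$. For a non-zero Laurent polynomial $Q$ with
exponents in a lattice $U$, and for $\xi\in\Hom(U,\Z)$, let $w_\xi(Q)$ be the largest minus the smallest value of
$\xi$ on the exponents of $Q$. Put $w_\xi(Q/Q')=w_\xi(Q)-w_\xi(Q')$. For generic $t$, the number $-w_\xi(c)$ is the
sum of the orders of vanishing of $c(t\xi(z))$ at $0$ and $\infty$. We call a non-zero toric function
\begin{equation}\label{Eq:c}c=Q\Big/\prod_{\beta\in\Psi}(1-\zeta_\beta[\beta])\end{equation}
{\it $U$-negative} if all its exponents lie in $U$ and $w_\xi(c)<0$ for all $0\neq\xi\in\Hom(U,\Z)$. Here $\Psi$ is a
finite multiset. For positive integers $m=(m_\beta)$ put
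\[P_m=\prod_{\beta\in\Psi}\bigl(1-(\zeta_\beta[\beta])^{m_\beta}\bigr).\]
Then $P_mc$ is a Laurent polynomial.

\begin{lemma}\label{L:box}
Fix the denominator in \eqref{Eq:c} and a finite set containing the exponents of $Q$. Let $s$ be the rank of $U$.
There are $\kappa,h_0>0$ and finitely many bases of $U$ with the following property. For every $U$-negative $c$ and
every complete flag $U_\R=W_1\supset\dots\supset W_s\supset W_{s+1}=0$, one of these bases $\gamma_1,\dots,\gamma_s$
satisfies:
\begin{enumerate}
\item[(i)] for each $k$, the span of $\gamma_1,\dots,\gamma_{k-1}$ is complementary to $W_k$, and the projection to
$W_k$ along it has norm at most $1/\kappa$;
\item[(ii)] for all $h_1\geq\dots\geq h_s\geq h_0$ there is $m$ such that every $m_\beta\beta$ lies in the box
$\sum_i[-h_i,h_i]\gamma_i$, and $P_mc$ has at least $\kappa h_1\cdots h_s$ terms.
\end{enumerate}
\end{lemma}

\begin{proof}
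We use induction on $s$, the case $s=0$ being trivial. The poles of $c$ lie along divisors $[\gamma]=\zeta$, where
$\gamma$ is primitive and $(\gamma,\zeta)$ belongs to a fixed finite set. These $\gamma$ span $U_\R$, since a $\xi$
vanishing on all of them would have $w_\xi(c)\geq0$. So we can choose such a divisor $[\gamma_1]=\zeta$ for which the
distance from $\gamma_1$ to $W_2$ is bounded below.

Let $e\geq1$ be the order of the pole, and let $\bar c\neq0$ be the restriction of $(1-\zeta^{-1}[\gamma_1])^ec$ to
the divisor. Split $\Psi=\Psi_1\sqcup\Psi_2$, where $\Psi_1$ consists of the multiples of $\gamma_1$. Then $\bar c$
has the form \eqref{Eq:c} for the lattice $U/\Z\gamma_1$ and the image of $\Psi_2$, again with exponents in a fixed
finite set. For $\xi$ vanishing on $\gamma_1$ we have $w_\xi(\bar c)\leq w_\xi(c)$, so $\bar c$ is negative. Apply the
induction hypothesis to $\bar c$ and the image of the flag $W_2\supset\dots\supset W_s$. Lift the resulting basis to
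$\gamma_2,\dots,\gamma_s$. Then (i) holds.

For (ii), use the induction hypothesis with sides $\epsilon h_2,\dots,\epsilon h_s$, where $\epsilon$ is a small
constant and $h_0$ is large in terms of $\epsilon$. This gives $m_\beta=O(\epsilon h_1)$ for $\beta\in\Psi_2$, and
these $m_\beta\beta$ lie in our box. The product of $c$ with the corresponding factors of $P_m$ has the form
\[\sum_y[y]\,Q_y(z)/D(z),\qquad z=[\gamma_1],\quad y\in\Z\gamma_2+\dots+\Z\gamma_s.\]
Here $D$ is the product of the factors indexed by $\Psi_1$, and the exponents of the $Q_y$ are $O(\epsilon h_1)$.
Monomial factors do not affect the number of terms, so we may assume that $\Psi_1$ consists of positive multiples of
$\gamma_1$.

By the induction hypothesis, $Q_y/D$ has a pole at $\zeta$ for at least a constant times $h_2\cdots h_s$ values of
$y$. Expand such a quotient in increasing powers of $z$. Beyond the exponents of $Q_y$, its coefficients satisfy a
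linear recurrence of order $\deg D$ and are not eventually zero. So no $\deg D$ consecutive ones vanish. Take
$m_\beta=\lfloor h_1/\deg D\rfloor$ for $\beta\in\Psi_1$. Multiplication by the remaining factors of $P_m$ does not
change the coefficients with exponent below $h_1/\deg D-O(\epsilon h_1)$. For small $\epsilon$, each such $y$
therefore contributes at least a constant times $h_1$ terms.
\end{proof}

We now use the conventions on sequences from the introduction. A periodic function on $\Lambda_\fa$ is a finite sum
$F(\lambda)=\sum_{t\in\T}\hat F(t)t^\lambda$.

\begin{proposition}\label{P:dense}
Let $Z\subset\T$ be a fixed torsion coset and $\Xi=X^*(Z^0)$. Let $F$ be a sequence of periodic functions, and
$t_0A\subset Z$ a sequence of cosets of finite subgroups $A\subset Z^0$. Put $L=A^\perp\subset\Xi$. Assume the
following.
\begin{enumerate}
\item[(a)] No fixed non-zero element of $\Xi$ lies in $L$.
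\item[(b)] There are a fixed number of cosets $Y_1,\dots,Y_p$ of finite subgroups of $\T$ which do not cover $t_0A$.
Outside their union, $\hat F$ equals a toric function $c$ on $t_0A$ and equals zero elsewhere.
\item[(c)] Either $c$ is $U_1$-negative, or $c$ is the sum of a $U_1$-negative and a $U_2$-negative function with
$U_1\neq U_2$. The $U_i\subset\Xi$ are fixed primitive sublattices, the denominators are fixed, and the exponents of
the numerators lie in a fixed finite set.
\end{enumerate}
Then, for some $i$ occurring in {\rm(c)}, the density of the support of $F$ is $\gtrsim1/[\Xi:L+U_i]$.
\end{proposition}

\begin{proof}
Put $\cA=\Xi/L=X^*(A)$. For a Laurent polynomial $Q$ on $Z$, regard the function $y\mapsto Q(t_0y)$ on $A$ as an
element $\overline Q$ of the group algebra $\C[\cA]$. Let $\#\overline Q$ be its number of terms. Laurent polynomials
on $Z$ extend to $\T$ with the same number of terms.

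Suppose that $\sigma$ and $P_0$ are Laurent polynomials with boundedly many terms, that $\sigma$ vanishes on every
$Y_i$, and that $P_0c$ is a Laurent polynomial. Then $\sum_t(\sigma P_0\hat F)(t)t^\lambda$ is a combination of
boundedly many translates of $F$. By (b), its support has density $\#\overline{\sigma P_0c}/|\cA|$. We have
$|\cA|=[U_i:L\cap U_i]\,[\Xi:L+U_i]$. So it suffices to arrange that, for some $i$,
\begin{equation}\label{Eq:goal}\#\overline{\sigma P_0c}\gtrsim[U_i:L\cap U_i].\end{equation}

\smallskip
\noindent{\it Step 1: a box.} For a lattice $U$ in (c), let $s$ be its rank, $v=[U:L\cap U]$, and
$\ell_1\geq\dots\geq\ell_s$ the successive minima of $L\cap U$. If there are two lattices, call them $U$ and $U'$, and
use primes for the data of $U'$. We name them so that one of the following holds:
\begin{itemize}
\item $v'\ll v$;
\item $v'\asymp v$ and $s'<s$;
\item $v'\asymp v$, $s'=s$, and $\ell'_k\ll\ell_k$ for the largest $k$ with $\ell'_k\not\asymp\ell_k$, if there is
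such a $k$.
\end{itemize}
Write $c=c_U+c'$ accordingly, with $c'=0$ if there is only one lattice.

By (a), $\ell_s\to\infty$. By Minkowski's second theorem, $\ell_1\cdots\ell_s\asymp v$. Choose independent vectors
realizing the minima, and let $W_k$ be the span of those corresponding to $\ell_k,\dots,\ell_s$. Lemma \ref{L:box}
for $c_U$ gives a fixed basis $\gamma_1,\dots,\gamma_s$. Put
\[\Bigl\|\sum y_i\gamma_i\Bigr\|=C_0\max_i|y_i|/\ell_i\]
for a constant $C_0$. A vector $y\in W_k$ is the projection of $\sum_{i\geq k}y_i\gamma_i$, so
\begin{equation}\label{Eq:norms}|y|\lesssim\ell_k\|y\|\qquad(y\in W_k).\end{equation}
Vectors of $L\cap U$ outside $W_{k+1}$ have length at least $\ell_k$. Hence, for a suitable $C_0$,
\begin{equation}\label{Eq:admissible}\|y\|>1\qquad(0\neq y\in L\cap U).\end{equation}

We shall also need distorted boxes. Let $e(i)$ be the number of $j$ with $\ell_j\ll\ell_i$. For fixed $0<\eps\leq1$,
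define $\|\cdot\|_\eps\geq\|\cdot\|$ by replacing $\ell_i$ with $\eps^{e(i)}\ell_i$, and put
$v_\eps=v\prod_i\eps^{e(i)}$. Let $E_\eps(\theta)\subset\cA$ be the image of $\{y\in U:\|y\|_\eps\leq\theta\}$, and
put $E=E_1$. Below, $\theta>0$ is a small constant. It is independent of $\eps$, and so are the constants denoted by
$\kappa$ and $C$.

By Lemma \ref{L:box}(ii), there is $P=P_m$ such that $Pc_U$ has at least $\kappa v_\eps$ terms, and all its exponents
satisfy $\|y\|_\eps\leq\theta/2$. These exponents are distinct in $\cA$ by \eqref{Eq:admissible}.

\smallskip
\noindent{\it Step 2: the choice of $\sigma$.} We claim that a uniformly random element of any subgroup
$\mathcal B\subset\cA$ lies in $E(\theta)\setminus\{0\}$ with probability at most $8\theta$. Indeed, suppose that some
$y\neq0$ with $\|y\|\leq\theta$ maps into $\mathcal B$. Take a multiple $y'$ of $y$ with
$3\theta\leq\|y'\|\leq4\theta$. By \eqref{Eq:admissible}, the translates of $\mathcal B\cap E(\theta)$ by $jy'$ are
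disjoint for $0\leq j\leq(1-2\theta)/(4\theta)$. This proves the claim.

Write $Y_i=t_iA_i$. Choose $u_i\in A_i^\perp\subset\Lambda_\fa$ independently and uniformly, modulo a sufficiently
small sublattice of finite index, and put
\[\sigma=\prod_{i=1}^p\bigl([u_i]-t_i^{u_i}\bigr).\]
This vanishes on every $Y_i$. At a given point of $t_0A\setminus\bigcup Y_i$, it is non-zero with probability at least
$2^{-p}$. The differences of its exponents are among the $3^p$ sums $\sum_i\epsilon_iu_i$ with
$\epsilon_i\in\{0,\pm1\}$. The image in $\cA$ of each such sum is uniformly distributed in a subgroup.

Hence, if $8\theta<6^{-p}$, we can choose the $u_i$ so that $\overline\sigma\neq0$ and $\overline\sigma$ has an
exponent $y_0$ with no other exponent in $y_0+E(\theta)$. Then $\overline\sigma\cdot\overline{Pc_U}$ has at least
$\kappa v_\eps$ terms. If $c'=0$, this proves \eqref{Eq:goal}. From now on $c'\neq0$.

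\smallskip
\noindent{\it Step 3: the denominator of $c'$.} Let $\Psi'$ index this denominator, and put $m^*=2^{p+|\Psi'|}$. Let
$U''$ be the group of fixed $y\in U'$ for which there is a sequence $\iota(y)\in U$ with
\[y-\iota(y)\in L,\qquad\|\iota(y)\|\to0.\]
By \eqref{Eq:admissible}, $\iota$ is well defined and additive. We regard it as a sequence of homomorphisms
$U''\to U$. By (a), $\iota(y)\neq0$ for each fixed $y\neq0$.

Replacing factors $1-\zeta[\beta]$ by $1-(\zeta[\beta])^j$, we may assume that each $\beta\in\Psi'$ either lies in
$U''$ or has no non-zero multiple in $U''$. Take $\theta$ so small that $4(m^*+1)\theta\leq1$ and that, for $\beta$
of the second kind, none of $\beta,2\beta,\dots,m^*\beta$ lies in $E(2\theta)$.

Put $m_0=\lceil3\theta/\|\iota\beta\|_\eps\rceil$ if $\beta\in U''$, and $m_0=1$ otherwise. In both cases
$jm_0\beta\notin E_\eps(2\theta)$ for $1\leq j\leq m^*$; in the first case this follows from \eqref{Eq:admissible}.
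So a translate of $E_\eps(\theta)$ contains at most one of the elements $jm_0\beta$ with $1\leq j\leq m^*+1$.

We multiply $\overline\sigma$ successively by the factors $1-(\zeta_\beta[\beta])^{m_\beta}$, $\beta\in\Psi'$. At each
stage there are at most $m^*$ exponents. So we can choose $m_\beta$ among the numbers $jm_0$ in such a way that no new
exponent falls in $y_0+E_\eps(\theta)$. Then
\[m_\beta\leq1/\|\iota\beta\|_\eps\quad(\beta\in U''),\qquad m_\beta\leq m^*+1\quad(\beta\notin U'').\]
Let $P'$ be the product of these factors. As in Step 2, $\overline{\sigma P'}\cdot\overline{Pc_U}$ has at least
$\kappa v_\eps$ terms. Therefore
\begin{equation}\label{Eq:two}\#\overline{\sigma PP'c}\geq\kappa v_\eps-C\,\#\overline{P'c'}.\end{equation}

\smallskip
\noindent{\it Step 4: the size of the error term.} If $v'\ll v$, then $\#\overline{P'c'}\leq v'\ll v$, and
\eqref{Eq:goal} follows. So let $v'\asymp v$; then $s'\leq s$. The exponents of $P'c'$ lie in boundedly many
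translates of
\[\Bigl\{\sum_{\beta\in\Psi'\cap U''}k_\beta\beta:0\leq k_\beta<m_\beta\Bigr\}.\]
Modulo $L$, these points are congruent to points $y\in\iota(U'')$ with $\|y\|\leq|\Psi'|$. If $\iota(U'')$ has rank
less than $s$, there are $\lesssim\ell_1\cdots\ell_{s-1}\ll v$ such points, and again \eqref{Eq:goal} follows.

In the remaining case $s'=s$, the group $U''$ has finite index in $U'$, and $\iota$ extends to an isomorphism
$U'_\R\to U_\R$. Counting lattice points in a zonotope gives
\[\#\overline{P'c'}\leq C\max\prod_{i=1}^s\|\iota\beta_i\|_\eps^{-1},\]
where the maximum is over the bases $\beta_1,\dots,\beta_s$ of $U'_\R$ contained in $\Psi'$. So \eqref{Eq:two} gives
\eqref{Eq:goal} for some $\eps$, unless one such basis satisfies
\begin{equation}\label{Eq:tie}\prod_i\|\iota\beta_i\|_\eps\leq C/v_\eps\end{equation}
for arbitrarily small $\eps$.

\smallskip
\noindent{\it Step 5: \eqref{Eq:tie} implies $U=U'$.} Number the basis so that $\|\iota\beta_i\|$ increases with $i$.
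One of $\iota\beta_1,\dots,\iota\beta_k$ has a non-zero $\gamma_j$-coordinate with $j\geq k$. Hence
$\|\iota\beta_k\|\gtrsim1/\ell_k$, and \eqref{Eq:tie} forces $\|\iota\beta_k\|\asymp1/\ell_k$.

Use the scaled coordinates $(y_j/\ell_j)$ on $U_\R$. In them, $\ell_i\iota\beta_i$ converges to a vector
$b_i\in\R^s$. The $b_i$ form a basis, because their determinant is a limit of non-zero integers. If
$\ell_j\ll\ell_i$, then the $\gamma_j$-coordinate of $\iota\beta_i$ is an integer tending to zero, so $b_{ij}=0$.
Consequently each of the numbers $\max_j\eps^{e(i)-e(j)}|b_{ij}|$ is bounded below as $\eps\to0$. By \eqref{Eq:tie}
their product is bounded above for arbitrarily small $\eps$. Therefore
\begin{equation}\label{Eq:block}b_{ij}=0\quad\text{unless }\ell_i\asymp\ell_j.\end{equation}

On $U'_\R$ put $\|\sum y_i\beta_i\|'=\max_i|y_i|/\ell_i$. Then $\|\iota y\|\asymp\|y\|'$. A fixed multiple $q\iota$
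maps $L\cap U'$ into $L\cap U$, so non-zero vectors of $L\cap U'$ have $\|y\|'\gtrsim1$. Define $W'_k$ for
$L\cap U'$ as in Step 1. The convex body $\{\|y\|'\leq1,\ |y|\leq\ell_k\}$ is comparable to a box with sides
$\min(\ell_i,\ell_k)$. So its section by $W'_k$ has volume $\gtrsim\ell_k\cdots\ell_s$.

Minkowski's first theorem in $W'_k$ now gives $\ell'_k\cdots\ell'_s\gtrsim\ell_k\cdots\ell_s$ for every $k$. By the
choice made in Step 1, it follows that $\ell'_k\asymp\ell_k$ for every $k$. By Minkowski's second theorem, $W'_k$ is
then spanned by vectors $y\in L\cap U'$ with $\|y\|'\lesssim1$ and $|y|\lesssim\ell_k$. In the same way, $W_k$ is
spanned by vectors $y\in L\cap U$ with $\|y\|\lesssim1$ and $|y|\lesssim\ell_k$.

Let $k=1$ or $\ell_k\ll\ell_{k-1}$. Consider these spanning vectors of $W_k$, together with the images under $q\iota$
of the spanning vectors of $W'_k$. All of them lie in $L\cap U$. In scaled coordinates they converge, and by
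\eqref{Eq:block} the first $k-1$ coordinates of the limits vanish. If $s-k+2$ of them were independent, they would
generate a lattice whose scaled covolume tends to zero, contrary to \eqref{Eq:admissible}. So $\iota W'_k=W_k$. By
\eqref{Eq:norms}, the spanning vectors $y$ of $W'_k$ satisfy $|\iota y|\lesssim\ell_k$.

From these spanning sets we can select independent vectors $y^{(1)},\dots,y^{(s)}$ in $L\cap U'$ with
$|y^{(i)}|\lesssim\ell_i$ and $|\iota y^{(i)}|\lesssim\ell_i$. Their determinant is
$\gtrsim v'\asymp\ell_1\cdots\ell_s$. So the vectors $y^{(i)}/\ell_i$ converge to a basis, and $\iota$ is bounded for
the Euclidean norms. For fixed $y\in U''$, the vector $y-\iota y\in L$ is then bounded, hence zero by (a). Thus
$U''\subset U$. Since $U$ and $U'$ are primitive of the same rank, $U=U'$. This contradicts (c) and completes the
proof.
\end{proof}

\section{Closed subgroups with nearly equal dimension data}\label{S:proofs}

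\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that there is a sequence of pairs $H_1,H_2$ with identity components $K_1,K_2$, with
$\D_{H_1}\neq\D_{H_2}$ and $\delta(H_1,H_2)\to0$. We have $\Sigma_{H_1}\cup\Sigma_{H_2}\subset\Sigma_{H_i}\cup X$ for
both $i$. So we get a contradiction if we show that, for one $i$,
\begin{equation}\label{Eq:aim}\liminf_{r\to\infty}|X|_r/|\Sigma_{H_i}|_r\gtrsim1.\end{equation}

Suppose first that $C_{K_1}\not\subset C_{K_2}$. The monoid $\Sigma_{H_1}$ contains all points of the group it
generates which lie in some translate of $C_{K_1}$. The set $C_{K_1}\setminus C_{K_2}$ occupies a fixed positive
fraction of the solid angle of $C_{K_1}$, and the points of $\Sigma_{H_1}$ in it belong to $X$. So \eqref{Eq:aim}
holds. By symmetry we may assume that $C_{K_1}=C_{K_2}$. This cone has dimension $d\geq1$, since the data differ. We
use the same $\fa$, $\T$ and $\lambda_0$ for both groups.

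\smallskip
\noindent{\it The periodic function.} Apply Lemma \ref{L:Artin} to $H_1/K_1$ and $H_2/K_2$. We obtain
\[\D_{H_1}(\lambda)-\D_{H_2}(\lambda)=\sum_jr_j\sum_{x\in B_j}\tr(x|R(K_{i(j)})_\lambda).\]
The number of terms is fixed, each $B_j$ lies in a fixed abelian group $S_j$, and $B_j$ is conjugate to a subgroup of
$H_{i(j)}/K_{i(j)}$. Choose common chambers and a common group $\Theta$ for all the $S_j$.

By Lemma \ref{L:cones}, the left side is given by a non-zero quasi-polynomial on some $d$-dimensional cone. So it is a
non-zero quasi-polynomial far in some fixed chamber $\fc$. The coefficient of some fixed monomial in this
quasi-polynomial is a non-zero periodic function $F$. With $a_j$ as in Lemma \ref{L:toric},
\[\hat F(t)=\sum_jr_j\sum_{x\in B_j}a_j(x,t).\]
On a residue class where $F\neq0$, the quasi-polynomial is a non-zero polynomial, and its zeros have density zero.
Hence
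\begin{equation}\label{Eq:XF}\liminf_{r\to\infty}|X|_r/r^d\gtrsim\text{density of the support of }F.\end{equation}

\smallskip
\noindent{\it Good cosets.} Let $A_1,\dots,A_u$ be the finite groups $\varphi_\fp^{-1}(B_j)\subset\T$, for all $j$
and all $\varphi_\fp$ attached to $S_j$. Call a sequence of cosets $t_0A$, contained in a fixed torsion coset $Z$,
{\it good} if it has the following properties.
\begin{itemize}
\item The finite group $A\subset Z^0$ satisfies condition (a) of Proposition \ref{P:dense}.
\item On $t_0A$, outside boundedly many cosets of subgroups of unbounded index in $A$, we have $\hat F=c_1+c_2$. Here
$c_1+c_2\neq0$, and $c_i$ is a linear combination of finitely many fixed functions $b$ given by Lemma \ref{L:decay}
for $K_i$.
\item If $c_i\neq0$, then $A\subset\varphi_\fp^{-1}(B_j)$ for some $\fp$ and some $j$ with $i(j)=i$.
\end{itemize}
We claim that for any sequence of finite subgroups $D\subset\T$, the support of $\hat F|_D$ is covered by boundedly
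many good cosets.

The fixed characters of $\T$ which are trivial on $D$ form a group. Its annihilator $D_\infty$ contains $D$; let
$Z^0$ be the identity component of $D_\infty$. We use induction on
\[\dim Z^0+\#\{k:[D:D\cap A_k]\to\infty\}.\]
Let $A$ be the intersection of $D\cap Z^0$ with those $A_k$ for which $[D:D\cap A_k]$ is bounded. It has bounded index
in $D$. It satisfies (a), because a fixed character trivial on $A$ has a fixed multiple which is trivial on $D$, and
hence on $Z^0$.

Each coset $t_0A\subset D$ lies in a component $Z$ of $D_\infty$. For each $j$, consider the distinct maps
$t\mapsto\varphi_\fp(\tau^{-1}t)$ from $Z$ to $S_j$, where $Z\subset\tau\T_\fp$. Their values are generically
distinct. By Lemmas \ref{L:graph} and \ref{L:toric}, for generic $t\in Z$ the number $\hat F(t)$ is the sum of
$r_jb(t)$ over those maps for which $\tau^{-1}t\in\varphi_\fp^{-1}(B_j)$. The exceptional torsion cosets here are
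fixed.

The last condition reads $t\in\tau A_k$ for some $k$. If $[D:D\cap A_k]$ is bounded, it holds everywhere or nowhere on
$t_0A$. Otherwise it holds on at most one coset of $A\cap A_k$. Thus $\hat F$ equals a function $c_1+c_2$ of the
required form on $t_0A$, outside boundedly many sets of two kinds:
\begin{itemize}
\item $t_0A\cap\tau A_k$, where $[D:D\cap A_k]\to\infty$;
\item $t_0A\cap Z'$, where $Z'\subsetneq Z$ is a fixed torsion coset.
\end{itemize}
Each of these is empty or a coset of a subgroup of unbounded index in $A$. If $c_1+c_2\neq0$, then $t_0A$ is good. If
$c_1+c_2=0$, the support of $\hat F$ in $t_0A$ lies in the groups $D\cap\Theta A_k$ and $D\cap\langle Z'\rangle$. The
induction hypothesis applies to these groups, and the claim follows.

\smallskip
\noindent{\it Conclusion.} Apply the claim to a finite group containing the support of $\hat F$. In the resulting
cover choose a coset $t_0A$ of largest cardinality. A subcoset of bounded index in a good coset is good. So we may
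shrink $A$ by a bounded index, keeping the remaining subcosets in the cover, until the following holds: the group of
any other coset in the cover either contains $A$ with bounded index, or meets $A$ in a subgroup of unbounded index.

Split the cosets of the first type into cosets of $A$, and discard repetitions of $t_0A$. Let $Y_1,\dots,Y_p$ be all
the other cosets, together with the exceptional cosets in $t_0A$. Each $Y_k$ contains $o(|A|)$ points of $t_0A$. So
condition (b) of Proposition \ref{P:dense} holds.

Put $Z_i=(Z^0\cap Z_{K_i})^0$ and $U_i=Z_i^\perp\subset\Xi$. By Lemma \ref{L:decay}(i), the functions $b$ occurring in
$c_i$ can be written with exponents in $U_i$. The conditions of Lemma \ref{L:decay}(ii) are linear in $b$, and they
imply $w_\xi<0$ for a non-zero function. So $c_i$ is zero or $U_i$-negative. If $U_1=U_2$, then $c_1+c_2$ is
$U_1$-negative, because the same $\lambda_0$ serves for both groups. Hence condition (c) holds.

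By Proposition \ref{P:dense} and \eqref{Eq:XF}, there is $i$ with $c_i\neq0$ and
\[\liminf_{r\to\infty}|X|_r/r^d\gtrsim1/[\Xi:L+U_i]=1/|A\cap Z_i|.\]
For $t\in A\cap Z_i$ we have $\omega(t)=\varphi_\fp(t)\in B_j$ with $i(j)=i$. Since $\omega(t)$ is central, it lies
in $H_i/K_i$. Therefore $t^\lambda=1$ for every $\lambda\in\Sigma_{H_i}$. So $\Sigma_{H_i}$ lies in a sublattice of
index $|A\cap Z_i|$ in $\Lambda_\fa$, and
\[\limsup_{r\to\infty}|\Sigma_{H_i}|_r/r^d\lesssim1/|A\cap Z_i|.\]
This proves \eqref{Eq:aim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The first assertion of (i) is contained in Theorem \ref{T1}. If $X\neq\emptyset$, then $\Sigma_{H_1}\cup\Sigma_{H_2}$
contains all positive multiples of a non-zero weight. So $|X|_r=o(r)$ would give $\delta(H_1,H_2)=0$, a
contradiction. Assertion (ii) follows from Theorem \ref{T1}, since $G$ has finitely many conjugacy classes of
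connected semisimple subgroups.
\end{proof}

\begin{example}\label{E:sharp}
Let $G=\SO(3)\times\SO(3)$, with maximal torus $\U(1)^2$. For $m\geq1$ put
\[H_1=\{(z_1,z_2):z_1^m=1\},\qquad H_2=\{(z_1,z_2):z_1^mz_2=1\}.\]
The representation of highest weight $(l_1,l_2)$ has the weights $(j_1,j_2)$ with $|j_i|\leq l_i$, each with
multiplicity one. Hence
\[\D_{H_1}(l_1,l_2)=2\lfloor l_1/m\rfloor+1,\qquad\D_{H_2}(l_1,l_2)=2\min(\lfloor l_1/m\rfloor,l_2)+1.\]
For the standard norm, $\delta(H_1,H_2)=\frac2\pi\arctan\frac1m$. This tends to zero, although $H_1^0=1\times\U(1)$
does not depend on $m$.
\end{example}

\begin{example}\label{E:sphere}
Let $H_1=G=\SO(m)$ and $H_2=\SO(m-1)$, with $m\geq3$. Then $X$ consists of the spaces of spherical harmonics of
positive degree. So $|X|_r$ grows linearly in $r$.
\end{example}

\begin{proof}[Proof of Theorem \ref{T3}]
By \cite[Lemma 4.1 and Proposition 4.2(ii)]{Yu}, subgroups whose data are almost equal but not equal contain
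$(G^0)_{\der}$. So we may assume (i). Both data then vanish at the irreducible representations which are non-trivial
on $(G^0)_{\der}$. Passing to the quotient, we may assume that $G^0=T$ is a torus.

Let $Y=hH^0$ be a component of a closed subgroup $H$. The union of the $T$-conjugates of $Y$ is $hT_Y$, where $T_Y$
is the subtorus with Lie algebra $\mathfrak h+(1-\Ad h)\mathfrak t$. Thus $T_Y=T$ exactly when $Y$ is elliptic. The
set $Y^G$ is the union of the finitely many conjugates of $hT_Y$. Averaging the invariant probability measure of $Y$
over conjugation gives the uniform probability measure $\nu_Y$ on this union.

The measures $\nu_Y$ and $\nu_{Y'}$ are equal if $Y^G=Y'^G$, and mutually singular otherwise. If $Y$ is elliptic,
$\nu_Y$ is Haar measure times a class function on $G/T$. If not, $\nu_Y$ is singular with respect to Haar measure.

Let $\nu_H$ be the mean of the $\nu_Y$, so that $\D_H(\rho)=\int\chi_\rho\,d\nu_H$. The two data are almost equal if
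and only if $\nu_{H_1}-\nu_{H_2}$ is Haar measure times a finite combination of characters. By the preceding
paragraph, this happens if and only if the singular parts of $\nu_{H_1}$ and $\nu_{H_2}$ agree. Equivalently, for
every set $E\subset G$, the non-elliptic components with $Y^G=E$ form the same proportion of all components in $H_1$
as in $H_2$.

If $H\supset T$, every component is elliptic. Otherwise $H^0$ is non-elliptic, and it is the only component with
$1\in Y^G$; the corresponding proportion is $1/|H/H^0|$. So almost equality is equivalent to (ii).

When (ii) holds, $\nu_{H_1}-\nu_{H_2}$ is Haar measure times a function on $G/T$. It is therefore non-zero if and only
if its image on $G/T$ is non-zero. This is condition (iii).
\end{proof}

\begin{question}\label{Q:effective}
What is the best constant in Theorem \ref{T2}{\rm(ii)} for finite subgroups of $\U(m)$, and how does it depend
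on $m$?
\end{question}

\end{document}
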